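\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\vre}{\varepsilon}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[No discrepancy criterion for bi-Lipschitz equivalence]{There is no discrepancy criterion for bi-Lipschitz equivalence to a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1992 Laczkovich characterized, by a discrepancy inequality, the separated nets which are bounded displacement (BD) equivalent to a lattice. For bi-Lipschitz (BL) equivalence, Burago and Kleiner found a sufficient condition of the same kind. We show that no such condition can be both necessary and sufficient, even for nets arising from linear flows on tori. In every dimension $d\ge 2$, a lattice splits into two such nets with identical discrepancy, exactly one of which is BL to a lattice. Moreover, the union of a lattice with a net BL to a lattice need not be BL to a lattice. We also show that the face-to-face tilings by the parallelotopes on $k$ vectors in general position in $\R^d$ are all BL to a lattice if and only if $k\le d+1$. In particular, the two Penrose rhombi admit a repetitive tiling which is not. These results come from a rigidity theorem for the prescribed Jacobian equation: the densities which a constant $d$-form induces on Lipschitz graphs of small slope are all Jacobians of Lipschitz maps if and only if the form is decomposable.
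\end{abstract}

\maketitle

\section{Introduction}

A set $Y\subset\R^d$ is a \emph{separated net} if the distances between its points are bounded below and the distances from points of $\R^d$ to $Y$ are bounded above. Two nets are \emph{BL} if some bijection between them is bi-Lipschitz, and \emph{BD} if some bijection between them moves points a bounded distance. BD implies BL, and any two lattices are BL. We assume throughout that $d\ge2$. Burago and Kleiner \cite{BK1} and McMullen \cite{Mc} constructed nets which are not BL to a lattice, and a basic problem since then has been to recognize those which are. See \cite{SS} for a recent survey.

The standard tool is the \emph{discrepancy}
\[
\disc_Y(E,\lambda)=\big|\#(Y\cap E)-\lambda|E|\big|,
\]
where $|E|$ is the Lebesgue measure of $E$. For BD it gives a complete answer. By a theorem of Laczkovich \cite{La}, $Y$ is BD to a lattice of density $\lambda$ if and only if $\disc_Y(E,\lambda)$ is at most a constant times the perimeter of $E$, for all finite unions $E$ of half-open integer unit cubes. For BL there is the sufficient condition of Burago and Kleiner \cite{BK2}, extended to all dimensions in \cite{ACG}, which asks that the relative discrepancies of cubes be summable over dyadic scales. It is natural to look for a sharper condition which would do for BL what Laczkovich's theorem does for BD. We prove that there is none.

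The obstruction is already present in the class of nets studied by Haynes, Kelly and Weiss \cite{HKW}. A $d$-dimensional subspace $V\subset\R^k$ acts on $\T^k=\R^k/\Z^k$ by translations, and it is \emph{totally irrational} if its orbits are dense. For a \emph{section} $\mathcal S\subset\T^k$ and $x\in\T^k$, the visit set
\[
Y_{\mathcal S,x}=\{v\in V: v.x\in\mathcal S\}
\]
is called a \emph{toral dynamics net} whenever it is a separated net. These nets include the cut-and-project sets. By verifying the two discrepancy conditions above, it was shown in \cite{HKW} that for almost every $V$ they are BL to a lattice if the boundary of $\mathcal S$ has upper Minkowski dimension less than $k-d$, and BD to a lattice under further hypotheses. The question whether a toral dynamics net can fail to be BL to a lattice was answered recently by Haynes \cite{H1}, who gave an example with $(d,k)=(2,3)$ and a section with countable boundary. He also showed that in these dimensions intervals never give such an example \cite{H2}.

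Call a section \emph{regular} if it lies in finitely many translates of a $(k-d)$-dimensional subtorus transverse to $V$ and, relative to these, has nonempty interior and boundary of measure zero.

\begin{thm}\label{thm:toral}
Let $2\le d<k$, and let $V\subset\R^k$ be a totally irrational $d$-dimensional subspace containing no nonzero integer vector. There are a linear identification of $V$ with $\R^d$ and pairwise disjoint regular sections $\mathcal S_1,\mathcal S_2,\mathcal S_3$ such that, for every $x\in\T^k$, the sets $Y_i=Y_{\mathcal S_i,x}$ and $Y_1\cup Y_3$ are separated nets with the following properties.
\begin{enumerate}
\item $Y_1\cup Y_2$ and $Y_3$ are translates of lattices. Both $Y_1$ and $Y_2$ have uniform density $1$, and
\[
\disc_{Y_1}(E,1)=\disc_{Y_2}(E,1)
\]
for every finite union $E$ of half-open integer unit cubes.
\item $Y_1$ is BL to a lattice.
\item Neither $Y_2$ nor $Y_1\cup Y_3$ is BL to a lattice.
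\end{enumerate}
\end{thm}

This rules out an analogue of Laczkovich's theorem in two ways. The pair $Y_1,Y_2$ shows that the discrepancy of a net does not determine whether it is BL to a lattice. The pair $Y_1,Y_3$ excludes linear inequalities for the signed discrepancy, with arbitrary test functions. Indeed, let $\mathcal F$ be any family of bounded compactly supported measurable functions, with any weights $p:\mathcal F\to[0,\infty)$. The condition that there are $\lambda,c>0$ with
\[
\sum_{y\in Y}\phi(y)-\lambda\int\phi\ \le\ c\,p(\phi)\qquad\text{for all }\phi\in\mathcal F
\]
passes to disjoint unions, so it cannot characterize the nets BL to a lattice. By contrast, being BD to a lattice survives both taking the complement in a lattice and adjoining a lattice, provided the result is a separated net.

Our second result concerns tilings. Let $u_1,\dots,u_k\in\R^d$, $k\ge d$, be in \emph{general position}, meaning that any $d$ of them are linearly independent. Each $d$-element set $I\subset\{1,\dots,k\}$ gives a parallelotope $P_I$, spanned by the $u_i$ with $i\in I$. We say that a tiling is BL or BD to a lattice if the net of centers of its tiles is. The best known tilings by the $P_I$ are de Bruijn's multigrid tilings \cite{dB}, also called canonical cut-and-project tilings, among which are the Penrose rhombus tilings. Burago and Kleiner asked in \cite{BK2} whether Penrose tilings are BL to a lattice. In fact they are BD to one; see \cite{DO,So}. The next theorem says exactly when the shapes of the tiles alone force a positive answer. Recall that a tiling is \emph{repetitive} if each of its finite patches recurs with bounded gaps.

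\begin{thm}\label{thm:tilings}
Let $u_1,\dots,u_k\in\R^d$ be in general position.
\begin{enumerate}
\item If $k\le d+1$, every face-to-face tiling of $\R^d$ by translates of the $P_I$ is BL to a lattice.
\item If $k\ge d+2$, there is a repetitive face-to-face tiling by translates of the $P_I$ which is not BL to a lattice. It can be chosen so that each $P_I$ has the same uniform frequency as in a prescribed multigrid tiling.
\end{enumerate}
\end{thm}

Thus there is a repetitive edge-to-edge tiling by the two Penrose rhombi, with the Penrose tile frequencies, which is not BL to a lattice. Part (2) also applies to the Ammann--Beenker tiles, where $(d,k)=(2,4)$, and to the icosahedral rhombohedra, where $(d,k)=(3,6)$.

Both theorems are deduced from a result on the prescribed Jacobian equation. Let $\omega$ be an alternating $d$-form on $\R^d\times\R^N$. For $M\in\Hom(\R^d,\R^N)$ write $\hat Mv=(v,Mv)$ and
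\[
F_\omega(M)=\omega(\hat Me_1,\dots,\hat Me_d).
\]
Then $F_\omega(D\Psi)$ is the density which $\omega$ induces on the graph of a Lipschitz map $\Psi:\R^d\to\R^N$. The form is \emph{decomposable} if it is a wedge product of $d$ linear forms.

\begin{thm}\label{thm:forms}
Suppose $F_\omega(0)>0$.
\begin{enumerate}
\item If $\omega$ is decomposable, there is $\vre>0$ such that for every $\vre$-Lipschitz $\Psi:\R^d\to\R^N$, the function $F_\omega(D\Psi)$ is the Jacobian of a bi-Lipschitz homeomorphism of $\R^d$.
\item If $\omega$ is not decomposable, then for every $\vre>0$ there is a $C^1$ map $\Psi$ with $\|D\Psi\|_\infty\le\vre$ such that no Lipschitz map $\Phi:[0,1]^d\to\R^d$ satisfies $\det D\Phi=F_\omega(D\Psi)$ a.e.
\end{enumerate}
\end{thm}

Part (1) is immediate; the content is that there is no other reason for solvability. The following are two special cases.

\begin{cor}\label{cor:jac}
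There are a $C^1$ diffeomorphism $h$ of $\R^d$, arbitrarily $C^1$-close to the identity, and a $C^1$ vector field $w$, arbitrarily $C^1$-small, such that neither $1+\det Dh$ nor $1+\operatorname{div}w$ is the Jacobian of a Lipschitz map on $[0,1]^d$.
\end{cor}

So the set of Jacobians of Lipschitz maps is not convex. Also, solvability of the linearized equation, which McMullen \cite{Mc} studied alongside the Jacobian equation, does not imply solvability of the Jacobian equation.

The constructions in \cite{BK1,Mc}, and their refinements giving repetitive nets \cite{CN} and generic densities \cite{DKK,Vi}, use the freedom to reassign the density on a hierarchy of small regions. That freedom is not available here. Each $F_\omega(D\Psi)$ is a finite sum of Jacobians of Lipschitz maps, and Tak\'a\v c \cite{Ta} showed that such sums still form a small set of bounded functions.

Our proof of Theorem \ref{thm:forms}(2) runs as follows. Suppose that all the densities in question have $L$-Lipschitz solutions. We ask how much a solution can stretch a given segment once $\Psi$ has been perturbed so as to make stretching as hard as possible. The answer turns out to depend only on the tangent vector to the graph of $\Psi$ above the segment, so it defines a function $\mu$ on a cone in $\R^d\times\R^N$. Wherever $\mu$ is touched from above by a paraboloid with gradient $\xi$, a small corrugation of the graph shows that $\xi\wedge\omega=0$. There are enough such points to force $\omega$ to be decomposable. The idea of exploiting almost maximally stretched segments is due to Burago--Kleiner and McMullen, and is related to Preiss's use of almost maximal directional derivatives \cite{Pr}. The touching argument is borrowed from the theory of viscosity solutions \cite{CIL}. The new ingredients are the function $\mu$ and the identification of its gradient.

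\subsection{Organization of the paper}
In \S\ref{sec:basics} we collect standard facts about forms, Jacobians and nets. We construct $\mu$ in \S\ref{sec:norm}, and prove Theorem \ref{thm:forms} and Corollary \ref{cor:jac} in \S\ref{sec:rigidity}. In \S\ref{sec:nets} we pass from densities to nets. Theorems \ref{thm:toral} and \ref{thm:tilings} are proved in \S\ref{sec:toral} and \S\ref{sec:tilings}.

\section{Basics}\label{sec:basics}

\subsection{Forms and Jacobians}
Vectors carry the Euclidean norm and linear maps the operator norm. For a vector $b$ and a linear form $\ell$, we write $b\otimes\ell$ for the map $v\mapsto\ell(v)b$.

For a nonzero $d$-form $\omega$, let $\mathcal D(\omega)$ be the space of linear forms $\xi$ with $\xi\wedge\omega=0$. A nonzero $\xi$ lies in $\mathcal D(\omega)$ if and only if $\omega$ vanishes on $\ker\xi$. Expanding $\omega$ in a basis which extends a basis of $\mathcal D(\omega)$ shows that
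\begin{equation}\label{eq:div}
\dim\mathcal D(\omega)\le d,\quad\text{with equality if and only if $\omega$ is decomposable.}
\end{equation}

A function $\rho$ is an \emph{$L$-Jacobian} on a ball or cube $B$ if $\rho=\det D\Phi$ a.e.\ for some $L$-Lipschitz $\Phi:B\to\R^d$. We use the weak continuity of minors \cite[Chapter 8]{Da}: if maps with a common Lipschitz constant converge uniformly, then each minor of their derivatives converges weak-$*$ in $L^\infty$. This applies to $F_\omega(D\Psi)$, which is a constant plus a linear combination of minors. We also use the estimate
\begin{equation}\label{eq:stokes}
\Big|\int_{[-r,r]^q}(\det Df-\det Dg)\Big|\le C(q,L)\,r^{q-1}\sup|f-g|
\end{equation}
for $L$-Lipschitz maps $f,g:[-r,r]^q\to\R^q$. To see it, replace the components of $f$ by those of $g$ one at a time and apply Stokes' theorem.

\subsection{Nets with a given local density}
Cubes have sides parallel to the axes, and are half-open when we count points in them. Let $\rho$ be a bounded measurable function on $\R^d$. A net $Y$ has \emph{local density $\rho$}, with constant $K$, if
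\[
\Big|\#(Y\cap Q)-\int_Q\rho\Big|\le KT^{d-1}
\]
for every cube $Q$ of side $T\ge1$.

\begin{thm}[\cite{BK2} for $d=2$, \cite{ACG} in general]\label{thm:BK}
Let $Y$ be a separated net and $\lambda>0$. Let $D(T)$ be the supremum of $\disc_Y(Q,\lambda)/|Q|$ over cubes of side $T$. If $\sum_{i\ge1}D(2^i)<\infty$, then $Y$ is BL to a lattice.
\end{thm}

\begin{cor}\label{cor:positive}
If $h$ is a bi-Lipschitz homeomorphism of $\R^d$ and the separated net $Y$ has local density $|\det Dh|$, then $Y$ is BL to a lattice.
\end{cor}

\begin{proof}
Let $Q$ be a cube of side $T\ge2$ and let $E=h^{-1}(Q)$. For $1\le s=O(T)$, the boundary of $E$ is covered by $O((T/s)^{d-1})$ balls of radius $s$. Consider the maximal dyadic cubes contained in $E$. Those of side $2^i$ lie within $O(2^i)$ of $\partial E$, so there are $O((T/2^i)^{d-1})$ of them. The part of $E$ not covered by those of side at least $1$ lies within $O(1)$ of $\partial E$. Summing the errors gives
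\[
\disc_{h(Y)}(Q,1)=\Big|\#(Y\cap E)-\int_E|\det Dh|\Big|=O(T^{d-1}\log T).
\]
Hence Theorem \ref{thm:BK} applies to $h(Y)$.
\end{proof}

\section{A norm associated with the Jacobian equation}\label{sec:norm}

Fix a form $\omega$, write $F=F_\omega$, and fix an open ball $U\subset\Hom(\R^d,\R^N)$ on which $F\ge c_0>0$. Also fix $L\ge1$.

For $v\in\R^d\smallsetminus\{0\}$ let $B_v$ be the closed ball having the segment $[0,v]$ as a diameter. Let $M\in U$. A \emph{test} for $(M,v)$ is a smooth map $\psi:\R^d\to\R^N$, compactly supported in the interior of $B_v$, such that $M+D\psi$ takes values in $U$. A \emph{solution} for this test is an $L$-Lipschitz map $\Phi:B_v\to\R^d$ with $\det D\Phi=F(M+D\psi)$ a.e. Our standing assumption in this section is:
\begin{equation}\tag{H}
\text{for all $M\in U$ and $v\ne0$, every test for $(M,v)$ has a solution.}
\end{equation}
By the Arzel\`a--Ascoli theorem and weak continuity, the solutions for a given test which vanish at $0$ form a compact set. Define
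\[
m(M,v)=\inf_{\psi}\ \max_{\Phi}\ |\Phi(v)-\Phi(0)|,
\]
where $\psi$ runs over the tests for $(M,v)$ and $\Phi$ over the solutions for $\psi$. Put $m(M,0)=0$. Rescaling and translating show that $m(M,tv)=|t|\,m(M,v)$, and clearly $m(M,v)\le L|v|$.

\begin{lem}\label{lem:robust}
Let $u\ne0$ and $\lambda>m(M,u)$. There are a test $\psi$ for $(M,u)$ and an open neighborhood $O\subset U$ of $M$ with the following property. If $G:B_u\to O$ is continuous, then $G+D\psi$ takes values in $U$, and every $L$-Lipschitz $\Phi$ on $B_u$ with $\det D\Phi=F(G+D\psi)$ satisfies $|\Phi(u)-\Phi(0)|<\lambda$. In particular, $m(\cdot,u)$ is upper semicontinuous.
\end{lem}

\begin{proof}
Take a test all of whose solutions satisfy $|\Phi(u)-\Phi(0)|<\lambda$. The range of $M+D\psi$ is a compact subset of $U$, so the first assertion holds for all small $O$. If the second failed for all $O$, we would have maps $G_i\to M$ uniformly and corresponding $\Phi_i$ with $|\Phi_i(u)-\Phi_i(0)|\ge\lambda$. A uniform limit of the maps $\Phi_i-\Phi_i(0)$ would be a solution for $\psi$ satisfying the same inequality, a contradiction. Taking $G$ constant gives the semicontinuity.
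\end{proof}

The next lemma says that the bound $m$ can be imposed at all points and in all directions at once. This is possible because imposing it along a segment requires a perturbation of arbitrarily small volume.

\begin{lem}\label{lem:enforce}
For each $M\in U$ the function $m(M,\cdot)$ is a norm. Let $\psi$ be a test for $(M,v)$ and put $G=M+D\psi$. Then $\psi$ has a solution $\Phi$ such that
\begin{equation}\label{eq:tight}
|\Phi(v)-\Phi(0)|\ge m(M,v)
\end{equation}
and, at every interior point $x$ of $B_v$ where $\Phi$ is differentiable,
\begin{equation}\label{eq:pointwise}
|D\Phi(x)u|\le m(G(x),u)\qquad\text{for all }u\in\R^d.
\end{equation}
\end{lem}

\begin{proof}
We first obtain \eqref{eq:tight} together with \eqref{eq:pointwise} for $u$ in a prescribed countable set $\mathcal A$ of nonzero vectors.

For $u\in\mathcal A$ and rational $\lambda>0$, the set of interior points $x$ with $m(G(x),u)<\lambda$ is covered by countably many open sets
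\[
W=\{x\in\operatorname{int}B_v: G(x)\in O\},
\]
where $O$ is given by Lemma \ref{lem:robust} for $u$, $\lambda$ and some point of $U$. For each of these countably many triples $(u,\lambda,W)$, select countably many segments $[x,x+tu]\subset W$, $t>0$, which are dense among all such segments. Since $d\ge2$, the selections can be made so that no two selected segments are collinear. List all of them as $J_i=[x_i,x_i+t_iu_i]$, $i\ge1$. Let $\lambda_i$, $W_i$ and $\psi_i$ be the associated number, open set and test. By density and continuity, it is enough to find a solution satisfying \eqref{eq:tight} and
\begin{equation}\label{eq:segments}
|\Phi(x_i+t_iu_i)-\Phi(x_i)|\le\lambda_it_i\qquad\text{for all }i.
\end{equation}

Fix $j$ and let $h>0$ be small. Along each $J_i$ with $i\le j$, place the balls
\[
y+hB_{u_i},\qquad y=x_i+lhu_i,\quad l=0,1,\dots,\lfloor t_i/h\rfloor-1.
\]
Discard every ball which meets a ball placed along another segment. Two of the segments are either disjoint or meet at a positive angle, so the number of discarded balls stays bounded as $h\to0$. The remaining balls have disjoint interiors, and for small $h$ those along $J_i$ lie in $W_i$. On each of them add to $\psi$ the function $h\psi_i((\cdot-y)/h)$. By Lemma \ref{lem:robust} the result is a test $\psi^{(j)}$ for $(M,v)$. By the definition of $m$, it has a solution $\Phi_j$ satisfying \eqref{eq:tight}.

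Lemma \ref{lem:robust}, after rescaling, gives $|\Phi_j(y+hu_i)-\Phi_j(y)|\le\lambda_ih$ for each remaining ball along $J_i$. The part of $J_i$ not covered by these balls has length $O(h)$, and the balls have total volume $O(h^{d-1})$. Thus we may choose $h$ so that $\Phi_j$ satisfies \eqref{eq:segments} for $i\le j$ up to an error $1/j$, and $D\psi^{(j)}=D\psi$ outside a set of measure $1/j$. Then $F(M+D\psi^{(j)})\to F(G)$ in $L^1$. Any uniform subsequential limit of the maps $\Phi_j-\Phi_j(0)$ is the required solution.

Now apply what we have proved with $\psi=0$, $v=u+u'$ and $\mathcal A=\{u,u'\}$, where these three vectors are nonzero. We get $|D\Phi\,v|\le m(M,u)+m(M,u')$ a.e., so \eqref{eq:tight} gives the triangle inequality for $m(M,\cdot)$. Also
\[
c_0\le\det D\Phi\le L^{d-1}|D\Phi\,u|/|u|\le L^{d-1}m(M,u)/|u|\quad\text{a.e.}
\]
Hence $m(M,\cdot)$ is a norm. In particular it is $L$-Lipschitz, and taking $\mathcal A$ dense gives \eqref{eq:pointwise} for all $u$.
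\end{proof}

\begin{lem}\label{lem:tangent}
If $M,M'\in U$ and $Mv=M'v$, then $m(M,v)=m(M',v)$.
\end{lem}

\begin{proof}
Assume $v\neq 0$. The set $\{M''\in U:M''v=Mv\}$ is a convex open subset of an affine space, whose directions are spanned by the maps $b\otimes\ell$ with $\ell(v)=0$. Any two of its points are joined within it by a polygonal path with edges in such directions. So we may assume that $M'=M+b\otimes\ell$ with $\ell(v)=0$.

Let $\phi:\R\to\R$ be smooth and bounded, with $0\le\phi'\le1$ and $\phi'=1$ near $0$. Given $0<\eta<1/2$, let $0\le\chi\le1$ be smooth, compactly supported in the interior of $B_v$, and equal to $1$ near the segment $J=[\eta v,(1-\eta)v]$. Put
\[
\psi(x)=h\,\chi(x)\,\phi(\ell(x)/h)\,b.
\]
Then $M+D\psi$ lies within $O(h)$ of the segment $[M,M']$, so $\psi$ is a test when $h$ is small. Moreover $M+D\psi=M'$ on a neighborhood of $J$. The solution given by Lemma \ref{lem:enforce} therefore has $|D\Phi\,v|\le m(M',v)$ a.e.\ near $J$, and so
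\[
m(M,v)\le|\Phi(v)-\Phi(0)|\le m(M',v)+2\eta L|v|.
\]
Let $\eta\to0$, and interchange $M$ and $M'$.
\end{proof}

By Lemma \ref{lem:tangent} we can define a function $\mu$ on the open cone
\[
\mathcal C=\{\hat Mv: M\in U,\ v\ne0\}\subset\R^d\times\R^N
\]
by $\mu(\hat Mv)=m(M,v)$. It is positive, locally bounded and homogeneous of degree one. It is also upper semicontinuous. Indeed, $m$ is upper semicontinuous in $M$ and uniformly Lipschitz in $v$, and for $(v,w)$ near $\hat M_0v_0$ we have
\[
\mu(v,w)=m\big(M_0+|v|^{-2}(w-M_0v)\otimes\langle v,\cdot\rangle,\ v\big).
\]

\section{Rigidity along stretched segments}\label{sec:rigidity}

We keep the notation of \S\ref{sec:norm}.

\begin{prop}\label{prop:gradient}
Assume \textup{(H)}. Suppose that $z_1\in\mathcal C$, a linear form $\xi$ and a constant $C_0\ge0$ satisfy
\begin{equation}\label{eq:touch}
\mu(z)\le\mu(z_1)+\xi(z-z_1)+C_0|z-z_1|^2
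\end{equation}
for all $z$ near $z_1$. Then $\xi(z_1)=\mu(z_1)$ and $\xi\wedge\omega=0$.
\end{prop}

\begin{proof}
Put $\mu_1=\mu(z_1)$. Taking $z=tz_1$ with $t$ on either side of $1$ gives $\xi(z_1)=\mu_1$.

Choose any $M\in U$ with $z_1=\hat Mv$. The linear form $\ell=\mu_1^{-1}\xi\circ\hat M$ on $\R^d$ satisfies $\ell(v)=1$. Take a basis $v_1=v,v_2,\dots,v_d$ of determinant one with $v_2,\dots,v_d\in\ker\ell$, and put $z_i=\hat Mv_i$. Then $z_2,\dots,z_d\in\ker\xi$. We claim that
\begin{equation}\label{eq:claim}
\omega(z,z_2,\dots,z_d)=\frac{F(M)}{\mu_1}\,\xi(z)\qquad\text{for all }z\in\R^d\times\R^N.
\end{equation}
This holds for $z=z_1,\dots,z_d$, so it suffices to treat $z=(0,b)$ with $b\in\R^N$. Set
\[
\beta=\frac{\xi(0,b)}{\mu_1},\qquad \gamma=\frac{\omega((0,b),z_2,\dots,z_d)}{F(M)}.
\]
Then $F(M+tb\otimes\ell)=F(M)(1+\gamma t)$, and we must show that $\beta=\gamma$.

\smallskip
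\emph{Step 1: a corrugation.} Use coordinates $x_1,\dots,x_d$ with respect to the basis $(v_i)$, so that $x_1=\ell(x)$, and let $\partial_i$ be the derivative along $v_i$. Let $\vre>0$ be small. Implied constants below do not depend on $\vre$ or on the choices which follow.

Let $0\le\chi\le1$ be smooth, compactly supported in the interior of $B_v$, and equal to $1$ near $[\vre^2v,(1-\vre^2)v]$. Choose $0<r\le\vre^2$ so that $\chi=1$ near the box
\[
\Pi=[\vre^2,1-\vre^2]\times[-r,r]^{d-1}.
\]
Then choose $0<h\le\vre^2r$ so small that
\[
\psi(x)=\vre h\,\chi(x)\sin(x_1/h)\,b
\]
is a test for $(M,v)$. On $\Pi$ we have $M+D\psi=M+\vre c\,b\otimes\ell$, where $c=\cos(x_1/h)$.

Let $\Phi$ be the solution given by Lemma \ref{lem:enforce}. Composing with a rotation, we may assume that its first component satisfies $\Phi_1(v)-\Phi_1(0)\ge\mu_1$. Write $\Phi=(\Phi_1,\Phi')$ and $\nabla'=(\partial_2,\dots,\partial_d)$.

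\smallskip
\emph{Step 2: pointwise estimates.} For $t=(t_2,\dots,t_d)$ and $u=v+\sum t_iv_i$, we have on $\Pi$
\[
\big(u,(M+D\psi)u\big)=z_1+\sum_{i\ge2}t_iz_i+\vre c\,(0,b).
\]
By \eqref{eq:pointwise} and \eqref{eq:touch} there are constants $C_1,t_0>0$ such that, a.e.\ on $\Pi$ and for all $|t|\le t_0$,
\begin{equation}\label{eq:cone}
\Big|\partial_1\Phi+\sum_{i\ge2}t_i\partial_i\Phi\Big|\le a+C_1|t|^2,
\qquad a=\mu_1(1+\beta\vre c)+C_1\vre^2.
\end{equation}
Put $\Delta=a-\partial_1\Phi_1$. Taking $t=0$ shows that $\Delta\ge0$ and
\[
|\partial_1\Phi'|^2\le a^2-(\partial_1\Phi_1)^2\le2a\Delta.
\]
The first component in \eqref{eq:cone} gives $\langle t,\nabla'\Phi_1\rangle\le\Delta+C_1|t|^2$. Since $\nabla'\Phi_1$ is bounded, we may take $t$ to be a small constant multiple of it, and we get $|\nabla'\Phi_1|^2=O(\Delta)$.

Let $J=\det\nabla'\Phi'$. Expanding along the first row and column,
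\[
F(M)(1+\gamma\vre c)=\det D\Phi=\partial_1\Phi_1\,J+O\big(|\nabla'\Phi_1|\,|\partial_1\Phi'|\big)=aJ+O(\Delta).
\]
Therefore, a.e.\ on $\Pi$,
\begin{equation}\label{eq:J}
J=\frac{F(M)}{\mu_1}\big(1+(\gamma-\beta)\vre c\big)+O(\Delta+\vre^2).
\end{equation}

\smallskip
\emph{Step 3: averaging.} Denote averages over $\Pi$ by a bar. We have $\overline c=O(h)$ and $\overline{c^2}=\frac12+O(h)$. Every segment crossing $\Pi$ in the direction $v$ has its endpoints within $O(\vre^2)$ of $0$ and $v$. So $\Phi_1$ increases along it by at least $\mu_1-O(\vre^2)$, and hence $\overline\Delta=O(\vre^2)$. Multiplying \eqref{eq:J} by $c$ and averaging gives
\[
\overline{Jc}=\frac{F(M)}{2\mu_1}(\gamma-\beta)\vre+O(\vre^2).
\]
On the other hand, apply \eqref{eq:stokes} to the restrictions of $\Phi'$ to the cross-sections $\{x_1\}\times[-r,r]^{d-1}$. It shows that the average of $J$ over a cross-section is a bounded function of $x_1$ with Lipschitz constant $O(1/r)$. Integrating by parts in $x_1$, we find that $\overline{Jc}=O(h/r)=O(\vre^2)$. Letting $\vre\to0$ yields $\gamma=\beta$, which proves \eqref{eq:claim}.

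\smallskip
\emph{Step 4: varying $M$.} If $z_2',\dots,z_d'\in\ker\xi$ are close to $z_2,\dots,z_d$, then $z_1,z_2',\dots,z_d'$ span the graph of some $M'\in U$ with $\hat M'v=z_1$. The intersection of this graph with $\ker\xi$ is spanned by $z_2',\dots,z_d'$. So \eqref{eq:claim}, applied to $M'$, gives $\omega(z,z_2',\dots,z_d')=0$ for all $z\in\ker\xi$. By multilinearity $\omega$ vanishes on $\ker\xi$, that is, $\xi\wedge\omega=0$.
\end{proof}

\begin{prop}\label{prop:bad}
Suppose $\omega$ is not decomposable and $F_\omega(0)>0$. For all $\vre>0$ and $L\ge1$ there is a smooth $\psi:\R^d\to\R^N$, compactly supported in $(0,1)^d$, such that $\|D\psi\|_\infty\le\vre$ and $F_\omega(D\psi)$ is positive but is not an $L$-Jacobian on $[0,1]^d$.
\end{prop}

\begin{proof}
Let $U$ be a ball of small radius $\vre'$ about $0$. We first show that (H) fails. Suppose it holds. By \eqref{eq:div} we have $\dim\mathcal D(\omega)<d$, so there is $v\ne0$ such that $z_*=(v,0)\in\mathcal C$ is annihilated by all of $\mathcal D(\omega)$.

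Let $z_j$ maximize $\mu(z)-j|z-z_*|^2$ over a fixed closed ball about $z_*$ contained in $\mathcal C$. The maximum exists by upper semicontinuity, and
\[
0\le j|z_j-z_*|^2\le\mu(z_j)-\mu(z_*).
\]
As $\mu$ is bounded on the ball, $z_j\to z_*$. Upper semicontinuity then gives $j|z_j-z_*|^2\to0$. For large $j$, inequality \eqref{eq:touch} holds at $z_j$ with $\xi_j=2j\langle z_j-z_*,\cdot\rangle$ and $C_0=j$. By Proposition \ref{prop:gradient}, $\xi_j\in\mathcal D(\omega)$, so $\xi_j(z_*)=0$, and
\[
0<\mu(z_*)\le\mu(z_j)=\xi_j(z_j)=\xi_j(z_j-z_*)=2j|z_j-z_*|^2\to0.
\]
This is a contradiction.

Hence some test, for some $(M,v)$ with $M\in U$, has no solution. Rescale and translate it to a map $\psi_0$ supported in the ball $B$ of radius $1/4$ concentric with $[0,1]^d$. Then $F_\omega(M+D\psi_0)$ is not an $L$-Jacobian on $B$. Fix a smooth $\chi$, compactly supported in $(0,1)^d$ and equal to $1$ on $B$, and put $\psi(x)=\chi(x)Mx+\psi_0(x)$. Then $\|D\psi\|_\infty\le C(d)\vre'$, and $\psi$ is as required if $\vre'$ is small enough.
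\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
If $\omega=\xi_1\wedge\dots\wedge\xi_d$, let $\Phi_i(x)=\xi_i(x,\Psi(x))$. Then $\det D\Phi=F_\omega(D\Psi)$, and $\Phi$ is an invertible linear map plus a map with Lipschitz constant $O(\vre)$. This proves (1).

For (2), take $\psi_j$ from Proposition \ref{prop:bad} with parameters $2^{-j}\vre$ and $L=j$. Choose disjoint cubes $a_j+[0,s_j]^d$ in $[0,1]^d$, and let $\Psi(x)=\sum_js_j\psi_j((x-a_j)/s_j)$. The series converges in $C^1$. For every $j$, the function $F_\omega(D\Psi)$ fails to be a $j$-Jacobian on the $j$th cube.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jac}]
Take $N=d$, with coordinates $(x,y)$, and put $y'=x+y$. For $s,t\ne0$ the form
\begin{equation}\label{eq:twoforms}
\omega_{s,t}=s\,dx_1\wedge\dots\wedge dx_d+t\,dy_1'\wedge\dots\wedge dy_d'
\end{equation}
has $F_{\omega_{s,t}}(M)=s+t\det(I+M)$. If $\xi$ has a nonzero $dx$-part or $dy'$-part, then $\xi\wedge\omega_{s,t}$ has a nonzero component of bidegree $(1,d)$ or $(d,1)$ respectively. These bidegrees differ because $d\ge2$. So $\mathcal D(\omega_{s,t})=0$, and $\omega_{s,t}$ is not decomposable. Apply Theorem \ref{thm:forms}(2) to $\omega_{1,1}$ and let $h(x)=x+\Psi(x)$.

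Next, $1+\tr M$ is the part of $\det(I+M)$ of degree at most one, and it equals $F_\omega(M)$ for a form $\omega$. If $\omega$ were decomposable, we would have $1+\tr M=\det(I+PM)$ for some matrix $P$. The linear terms force $P=I$, and then the identity is false. Apply Theorem \ref{thm:forms}(2) again, with $w=\Psi$.
\end{proof}

\section{From densities to nets}\label{sec:nets}

The following lemma is a form of the rescaling argument of \cite{BK1,Mc}.

\begin{lem}\label{lem:rescale}
Let $\psi$ be smooth, and suppose $F_\omega(D\psi)$ is positive on $[0,1]^d$ but is not an $L$-Jacobian there. Then there is $\delta>0$ with the following property. Let $\Psi:\R^d\to\R^N$ be $1$-Lipschitz, and suppose that for some $a\in\R^d$ and $R\ge1/\delta$,
\begin{equation}\label{eq:close}
\big|R^{-1}(\Psi(a+Rx)-\Psi(a))-\psi(x)\big|\le\delta\qquad\text{for all }x\in[0,1]^d.
\end{equation}
If $Y$ has local density $F_\omega(D\Psi)$ with constant $L$, then there is no $L$-bi-Lipschitz bijection from $Y$ to $\Z^d$.
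\end{lem}

\begin{proof}
Otherwise there are counterexamples $\Psi_i,R_i,Y_i$, with $\delta_i\to0$ and bijections $f_i:Y_i\to\Z^d$. We may take $a=0$. Extend $f_i$ to an $L$-Lipschitz map of $\R^d$ by Kirszbraun's theorem, and set
\[
\Phi_i(x)=R_i^{-1}\big(f_i(R_ix)-f_i(0)\big).
\]
Let $\nu_i$ give mass $R_i^{-d}$ to each point of $R_i^{-1}Y_i$. The sets $Y_i$ are $1/L$-separated. So along a subsequence $\nu_i\to\nu$ vaguely, and $\Phi_i\to\Phi$ locally uniformly with $\Phi$ an $L$-Lipschitz map. By weak continuity, $\nu$ has density $F_\omega(D\psi)$ on $(0,1)^d$.

On $\supp\nu_i$ we have $|\Phi_i(x)-\Phi_i(x')|\ge|x-x'|/L$, and $\supp\nu_i$ meets $[0,1]^d$ for large $i$. Thus the restrictions of the $\Phi_i$ to these supports are uniformly proper. The measures $(\Phi_i)_*\nu_i$ converge vaguely to Lebesgue measure, and it follows that $\Phi_*\nu$ is Lebesgue measure. Moreover $\Phi$ is bi-Lipschitz on $\supp\nu$, which contains $[0,1]^d$. Hence $|\Phi(E)|=\nu(E)$ for Borel sets $E\subset(0,1)^d$, so $|\det D\Phi|=F_\omega(D\psi)$ a.e.\ there. Since $\Phi$ is an embedding of the cube, its Jacobian has constant sign. After a reflection if necessary, $\Phi$ shows that $F_\omega(D\psi)$ is an $L$-Jacobian, a contradiction.
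\end{proof}

\begin{prop}\label{prop:place}
Let $\omega_1,\omega_2$ be forms on $\R^d\times\R^N$ which are not decomposable, with $F_{\omega_i}(0)>0$. Let $\vre_j>0$ satisfy $\sum_j\vre_j\le1$, and let $r_j$ be positive integers. Then there are smooth maps $\psi_j$, compactly supported in $(0,1)^d$ and with $\|D\psi_j\|_\infty\le\vre_j$, and positive integer multiples $R_j$ of $r_j$, with the following property.

For each $j\ge1$ let $\Lambda_j\subset\R^d$ be any nonempty set such that the cubes $a+[0,R_j)^d$, $a\in\Lambda_j$, are disjoint. Put
\begin{equation}\label{eq:Psi}
\Psi_j(x)=\sum_{a\in\Lambda_j}R_j\psi_j\Big(\frac{x-a}{R_j}\Big),\qquad \Psi=\sum_{j\ge1}\big(\Psi_j-\Psi_j(0)\big).
\end{equation}
Then no separated net with local density $F_{\omega_1}(D\Psi)$ or $F_{\omega_2}(D\Psi)$ is BL to a lattice. Moreover, for every $d$-form $\omega$, the average of $F_\omega(D\Psi)$ over a cube of side $T$ tends uniformly to $F_\omega(0)$ as $T\to\infty$.
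\end{prop}

\begin{proof}
We choose $\psi_j$, a number $\delta_j$, and $R_j$ inductively, working with $\omega_1$ for odd $j$ and $\omega_2$ for even $j$. Take $\psi_j$ from Proposition \ref{prop:bad} with $L=j$, and with $\|D\psi_j\|_\infty$ at most $\vre_j$ and at most $2^{i-j}\delta_i/(2\sqrt d)$ for all $i<j$. Let $\delta_j$ be given by Lemma \ref{lem:rescale} for $\psi_j$ and $L=j$. Let $R_j\ge1/\delta_j$ be a multiple of $r_j$ with
\[
4\sum_{i<j}R_i\sup|\psi_i|\le\delta_jR_j.
\]

The map $\Psi$ is $C^1$ and $1$-Lipschitz. For $a\in\Lambda_j$ it satisfies \eqref{eq:close} with $\psi_j$, $R_j$ and $\delta_j$. Indeed, the $j$th term of the series gives exactly $\psi_j$, while the earlier terms and the later terms each contribute at most $\delta_j/2$. Suppose a net with local density $F_{\omega_i}(D\Psi)$ were BL to a lattice, and hence to $\Z^d$. Choosing $j$ of the right parity, larger than both the density constant and the bi-Lipschitz constant, we would contradict Lemma \ref{lem:rescale}.

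Finally, each $\Psi_j$ is bounded and $\sum\vre_j$ converges, so
\[
\sup_y|\Psi(y+x)-\Psi(y)|=o(|x|)\qquad\text{as }|x|\to\infty.
\]
The last assertion follows by rescaling and weak continuity.
\end{proof}

\section{Proof of Theorem \ref{thm:toral}}\label{sec:toral}

After permuting coordinates, $V=\{(t,\alpha t):t\in\R^d\}$ for a linear map $\alpha:\R^d\to\R^{k-d}$. We identify $V$ with $\R^d$ by the coordinate $t$. Let $X=\T^{k-d}$. The hypotheses on $V$ say that the action $y\mapsto y+\alpha\bn$ of $\Z^d$ on $X$ is minimal and free. We call $\bn$ a \emph{visit} of $y$ to $E\subset X$ if $y+\alpha\bn\in E$. Boxes in $X$ are half-open with nonempty interior, and a \emph{step function} is a finite linear combination of indicator functions of boxes.

We will construct $g:X\to\{-1,0,1\}$ so that, along each orbit, $1+g$ approximates the Jacobian of a bi-Lipschitz map. As in \cite{H1}, the resulting sections are built from countably many simple pieces.

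\subsection{The maps $\Psi_y$}
Choose inductively decreasing neighborhoods $N_j$ of $0\in X$ shrinking to $0$, boxes $K_j\subset N_j$ whose closures avoid $0$, and integers $r_j$ with $r_1\ge2$ and $r_{j+1}\ge2r_j$, such that $X\smallsetminus N_1$ has nonempty interior and, for all $y\in X$:
\begin{itemize}
\item[(a)] every cube of side $r_j$ contains a visit of $y$ to $K_j$;
\item[(b)] $N_{j+1}$ is disjoint from $K_j$, and no cube of side $r_j$ contains two visits of $y$ to $N_{j+1}$.
\end{itemize}
Minimality and compactness allow (a), and freeness allows (b).

Apply Proposition \ref{prop:place} with $N=d$, with the forms $\omega_{2,-1}$ and $\omega_{1,1}$ of \eqref{eq:twoforms}, and with $\vre_j=\kappa r_j^{-d}$. Here $\kappa=\kappa(d)>0$ is small; in particular $\sum\vre_j\le1/2$. Let $H_j=\{0,\dots,R_j-1\}^d$. By freeness there is a box $I_j\subset X$ whose translates $I_j+\alpha\bn$, $\bn\in H_j$, are disjoint. Let $\Lambda_j(y)$ be the set of visits of $y$ to $I_j$. It is nonempty, and the sets $\bn+H_j$, $\bn\in\Lambda_j(y)$, are disjoint. We call these sets the \emph{columns} of level $j$.

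Define $\Psi_{j,y}$ and $\Psi_y$ by \eqref{eq:Psi}, using the sets $\Lambda_j(y)$, and put
\[
\rho_{j,y}=\det\Big(I+\sum_{i\le j}D\Psi_{i,y}\Big),\qquad \rho_{0,y}=1,\qquad \rho_y=\det(I+D\Psi_y).
\]
Note that $\rho_{j,y}(t+\bn)=\rho_{j,y+\alpha\bn}(t)$. Let
\[
\phi_j(y)=\int_{[0,1)^d}(\rho_{j,y}-\rho_{j-1,y}).
\]
This is a step function, since it depends only on which of finitely many translates of $I_1,\dots,I_j$ contain $y$. For small $\kappa$ we have $|\phi_j|\le r_j^{-d}$. The function $\bn\mapsto\phi_j(y+\alpha\bn)$ vanishes outside the columns of level $j$. Its sum over each column is zero by \eqref{eq:stokes}, because $\Psi_{j,y}$ vanishes on the boundary of the corresponding cube. Finally,
\begin{equation}\label{eq:telescope}
1+\sum_j\phi_j(y+\alpha\bn)=\int_{\bn+[0,1)^d}\rho_y.
\end{equation}

\subsection{Rounding}
Divide $H_j$ into cubical \emph{blocks} $A_1,A_2,\dots$ of side $r_j$, listed lexicographically. For $y\in I_j$ put $s_0=0$ and
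\[
s_i=\sum_{\bn\in A_1\cup\dots\cup A_i}\phi_j(y+\alpha\bn).
\]
Then $|s_i-s_{i-1}|\le1$, and the last $s_i$ is $0$. By (a), the block $A_i$ contains a visit of $y$ to $K_j$; let $\bn_i$ be the lexicographically first one. Define
\[
g_j(y+\alpha\bn_i)=\lfloor s_i\rfloor-\lfloor s_{i-1}\rfloor\in\{-1,0,1\},
\]
and let $g_j=0$ at all points of $X$ not obtained in this way. This is well defined because the sets $I_j+\alpha\bn$, $\bn\in H_j$, are disjoint. It is a step function which vanishes outside $K_j$. The $K_j$ are disjoint, so $g=\sum_jg_j$ takes values in $\{-1,0,1\}$.

\begin{lem}\label{lem:round}
For all $y\in X$ and all cubes $Q$ with integer vertices and side $T\ge1$,
\[
\sum_{\bn\in Q\cap\Z^d}\big(1+g(y+\alpha\bn)\big)=\int_Q\rho_y+O(T^{d-1}).
\]
\end{lem}

\begin{proof}
By \eqref{eq:telescope} it suffices to bound $\sum_j|E_j|$, where
\[
E_j=\sum_{\bn\in Q\cap\Z^d}(g_j-\phi_j)(y+\alpha\bn).
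\]
The summand vanishes outside the columns of level $j$, and it sums to zero over a whole column. Within a column, its sum over a run of consecutive blocks is less than $1$ in absolute value, and its sum over any part of one block is at most $2$ in absolute value.

There are $O((1+T/R_j)^{d-1})$ columns meeting both $Q$ and its complement. Each of them meets $Q$ in a union of $O((1+\min(T,R_j)/r_j)^{d-1})$ runs and partial blocks. Hence
\[
E_j=O\big((1+T/r_j)^{d-1}\big).
\]
Let $j_0$ be least with $r_{j_0}\ge T$. Since $r_j\ge2^j$ and $d\ge2$, the terms with $j\le j_0$ contribute $O(T^{d-1})$. By (b), $Q$ contains at most one visit to $N_{j_0+1}$. Therefore
\[
\sum_{j>j_0}|E_j|\le1+T^d\sum_{j>j_0}r_j^{-d}\le2.\qedhere
\]
\end{proof}

\subsection{The sections}
Let $E^\pm=\{g=\pm1\}$. These sets lie in $N_1$. Away from $0$ they are locally finite unions of boxes, so their boundaries have measure zero. For $a\in\R^d$ and $E\subset X$ write $[a,E]=\{a.(0,y):y\in E\}\subset\T^k$. Define
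\begin{align*}
\mathcal S_1&=[0,X\smallsetminus E^-]\cup[\tfrac12e_1,E^+],\\
\mathcal S_2&=[0,E^-]\cup[\tfrac12e_1,X\smallsetminus E^+],\\
\mathcal S_3&=[\tfrac14e_1,X].
\end{align*}
These are disjoint regular sections.

Every orbit meets $\{0\}\times X$, and moving $x$ along its orbit translates the visit sets. Consider first $x=(0,y)$. The visit set of $[a,E]$ is $\{a+\bn: y+\alpha\bn\in E\}$. Thus
\[
Y_1\cup Y_2=\tfrac12\Z\times\Z^{d-1},\qquad Y_3=\tfrac14e_1+\Z^d.
\]
The sets $Y_1$, $Y_2$ and $Y_1\cup Y_3$ are contained in $\frac14\Z\times\Z^{d-1}$, and they are relatively dense by minimality, so they are separated nets. The cube $\bn+[0,1)^d$ contains exactly $1+g(y+\alpha\bn)$ points of $Y_1$. By Lemma \ref{lem:round}, the nets $Y_1$, $Y_2$ and $Y_1\cup Y_3$ have local densities
\[
\rho_y,\qquad 2-\rho_y=F_{\omega_{2,-1}}(D\Psi_y),\qquad 1+\rho_y=F_{\omega_{1,1}}(D\Psi_y)
\]
respectively. Since $t\mapsto t+\Psi_y(t)$ is a bi-Lipschitz homeomorphism with Jacobian $\rho_y$, Corollary \ref{cor:positive} gives (2). Proposition \ref{prop:place} gives (3), and shows that $Y_1$ and $Y_2$ have uniform density $1$. All these conclusions are invariant under translation, so they hold for every $x$.

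Finally, for every $x$, each half-open unit cube contains exactly two points of $Y_1\cup Y_2$. Hence
\[
\#(Y_1\cap E)-|E|=-\big(\#(Y_2\cap E)-|E|\big)
\]
for every finite union $E$ of half-open integer unit cubes. This completes the proof of (1). \qed

\section{Proof of Theorem \ref{thm:tilings}}\label{sec:tilings}

Let $p:\R^k\to\R^d$ be the linear map with $pe_i=u_i$. For a $d$-element set $I$, let $p_I$ be the matrix with columns $u_i$, $i\in I$, in increasing order, and let $\epsilon_I$ be the sign of $\det p_I$. For a map into $\R^k$, the subscript $I$ selects the components with indices in $I$. Define
\[
\omega=\sum_I\epsilon_I\,dz_I
\]
on $\R^k$, where $dz_I$ is the increasing wedge product of the $dz_i$ with $i\in I$.

A \emph{slope} is a linear map $\sigma:\R^d\to\R^k$ with $p\sigma=\mathrm{id}$ and $\epsilon_I\det\sigma_I>0$ for all $I$. An example is $p^t(pp^t)^{-1}$. Fix a slope, and identify $\R^d\times\ker p$ with $\R^k$ by $(x,w)\mapsto\sigma x+w$. Then
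\[
F_\omega(M)=\sum_I\epsilon_I\det(\sigma+M)_I\qquad\text{for }M\in\Hom(\R^d,\ker p),
\]
and $F_\omega(0)>0$.

\subsection{The case $k\le d+1$}
Consider a face-to-face tiling. To a tile of type $I$ assign the linear map $\R^d\to\R^k$ sending $u_i$ to $e_i$ for $i\in I$. These maps agree along common faces. So they integrate to a Lipschitz map $\sigma+\Psi$, where $\Psi$ takes values in $\ker p$. On a tile of type $I$ we have $F_\omega(D\Psi)=1/|P_I|$. Hence the net of centers has local density $F_\omega(D\Psi)$.

Since $k\le d+1$, the form $\omega$ is decomposable, say $\omega=\xi_1\wedge\dots\wedge\xi_d$, and $F_\omega$ is an affine function. The map $h$ with components $\xi_i\circ(\sigma+\Psi)$ has Jacobian $F_\omega(D\Psi)$. As $F_\omega$ is affine, it is positive on the convex hull of the finitely many values of $D\Psi$. So the convex hull of the values of $Dh$ is a compact set of invertible matrices. For all $x,x'$ we have $h(x)-h(x')=A(x-x')$ with $A$ in this set. Thus $h$ is bi-Lipschitz, and it is onto by invariance of domain. Corollary \ref{cor:positive} proves (1).

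\subsection{Curved multigrids}
We use de Bruijn's method \cite{dB}, with curved grids in place of flat ones. Choose $0<\vre\le1$ so that $\epsilon_I\det(\sigma+M)_I>0$ and $\|\sigma_I^{-1}M_I\|\le1/2$ for all $I$ whenever $\|M\|\le\vre$. Let $\Psi:\R^d\to\ker p$ be $C^1$ with $\|D\Psi\|_\infty\le\vre$, and put
\[
f=\sigma+\Psi+c,\qquad c\in\R^k.
\]
Each $f_I$ is a bi-Lipschitz homeomorphism of $\R^d$. A Lipschitz image of $\R^d$ in $\R^{d+1}$ has measure zero, so we may choose $c$ such that at no point are $d+1$ components of $f$ integers.

Let $J(s)=\{\lfloor s\rfloor\}$ for $s\notin\Z$, and $J(s)=[s-1,s]$ for $s\in\Z$. For $x\in\R^d$ let
\[
C(x)=\prod_{i=1}^kJ(f_i(x)).
\]
This is a face, of dimension at most $d$, of the standard tiling of $\R^k$ by unit cubes.

\begin{lem}\label{lem:multigrid}
The projections $p(C(x))$ of the $d$-dimensional faces $C(x)$ form a face-to-face tiling of $\R^d$. The centers of its tiles of type $I$ have local density $\epsilon_I\det(\sigma+D\Psi)_I$.
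\end{lem}

For $\Psi=0$ these are the multigrid tilings of slope $\sigma$.

\begin{proof}
We first show that $p$ is injective on $\bigcup_xC(x)$. Suppose $z\in C(x)$ and $z'\in C(x')$, and that $a=z-z'$ is a nonzero element of $\ker p$. Let $b=f(x)-f(x')$. By the definition of $J$, we have $a_ib_i\ge0$ for all $i$, and $f_i(x)\in\Z$ whenever $a_i\ne0$ and $b_i=0$. Also $b=\bar\sigma(x-x')$, where $\bar\sigma$ is the average of $Df$ over $[x',x]$. The minors $\det\bar\sigma_I$ have the signs $\epsilon_I$.

Among the nonzero vectors of $\ker p$ whose nonzero coordinates have the same signs as the corresponding coordinates of $a$, choose one with minimal support $S$. General position gives $\#S\ge d+1$. If $\#S>d+1$, we could add a multiple of a relation supported in a proper subset of $S$ and cancel a coordinate without reversing any sign. So $\#S=d+1$. By Cramer's rule, the signs in the linear relation among $d+1$ vectors in general position are determined, up to a common factor, by the signs of their minors. Hence the rows of $\bar\sigma$ indexed by $S$ satisfy a linear relation whose coefficients $a_i'$ have the signs of the $a_i$. Then $\sum_{i\in S}a_i'b_i=0$, and all terms are nonnegative. So $b_i=0$, and therefore $f_i(x)\in\Z$, for all $i\in S$. This contradicts the choice of $c$.

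Next we show that $p$ maps $\bigcup_xC(x)$ onto $\R^d$. For small $\tau>0$, let $\phi_\tau$ be a continuous nondecreasing function which equals $\lfloor s\rfloor$ whenever $s$ is at distance at least $\tau$ from $\Z$. The continuous maps
\[
x\mapsto\sum_i\phi_\tau(f_i(x))\,u_i
\]
are at uniformly bounded distance from the identity, so they are onto by Brouwer's theorem. Given $y\in\R^d$, take preimages $x_\tau$ of $y$. Along a sequence $\tau\to0$, the points $x_\tau$ converge to some $x$, and the vectors $(\phi_\tau(f_i(x_\tau)))_i$ converge to some $z\in C(x)$ with $pz=y$.

Each $p(C(x))$ lies within a bounded distance of $x$, so these projections form a locally finite family. The $d$-dimensional ones therefore cover $\R^d$, and by injectivity they meet face to face. The tiles of type $I$ correspond bijectively to the points $x\in f_I^{-1}(\Z^d)$. A cube $Q$ of side $T\ge1$ contains $|f_I(Q)|+O(T^{d-1})$ such points, because $f_I$ is bi-Lipschitz. This gives the local density.
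\end{proof}

\subsection{The case $k\ge d+2$}
Fix $d-2$ indices and four further ones. The coefficients of a decomposable form satisfy the three-term Pl\"ucker relation for these indices. For $\omega$, this would express $0$ as a sum of three numbers $\pm1$. Hence $\omega$ is not decomposable.

Apply Proposition \ref{prop:place} with $\omega_1=\omega_2=\omega$, $\vre_j=2^{-j}\vre$, $r_j=1$ and $\Lambda_j=R_j\Z^d$. Let $\mathcal T$ be the tiling which Lemma \ref{lem:multigrid} associates with the resulting map $\Psi$. Since $\mathcal T$ is face-to-face with finitely many prototiles up to translation, the closure of its translation orbit is compact. Choose a tiling $\mathcal T'$ in a minimal closed invariant subset of this closure. Then $\mathcal T'$ is repetitive.

Write $\mathcal T'=\lim(\mathcal T-y_i)$. Passing to a subsequence, we may assume that $y_i$ converges modulo $R_j\Z^d$ for every $j$. Then $\Psi(\cdot+y_i)-\Psi(y_i)$ converges locally in $C^1$ to a map $\Psi'$ of the form \eqref{eq:Psi}, with each $\Lambda_j$ replaced by a translate. The counting estimates of Lemma \ref{lem:multigrid} pass to the limit, with a larger constant. So the centers of the tiles of type $I$ in $\mathcal T'$ have local density $\epsilon_I\det(\sigma+D\Psi')_I$, and the net of all centers has local density $F_\omega(D\Psi')$. By Proposition \ref{prop:place}, this net is not BL to a lattice. The last assertion of that proposition shows that $P_I$ has uniform frequency $|\det\sigma_I|$ in $\mathcal T'$, as it does in the multigrid tilings of slope $\sigma$. This proves (2). \qed

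\end{document}
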